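\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\Avg}{\mathbb{E}_{\chi}}
\newcommand{\hphi}{\widehat{\phi}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title{\textbf{A Short Proof of the One-Level Density Theorems for Thin Families in the Level Aspect}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\small \textsc{Abstract.} Kroesche determined the one-level density, with lower-order terms, of a thin family of twisted newforms of level $q^2$ and of a union of such families over a coset of characters. We give a short common proof of both theorems, with the same unconditional error term and somewhat smaller error terms under GRH. The two longest computations in the original proof are avoided. The Weil bound on average is obtained by squaring one sum, with no stationary points to count. The coset sum is not evaluated, because it suffices to know that its multiplicative Fourier transform is sparse, and two changes of variable show this.}

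\section{Introduction}

\subsection{Background}

Fix an even weight $\kappa\ge2$. Let $q>2\pi$ be odd and put $R=(q/2\pi)^2$. Let $\phi$ be an even Schwartz function whose Fourier transform $\hphi$ is supported in $[-\theta,\theta]$. The \emph{average one-level density} of a nonempty family $\mathcal F$ of newforms of level $q^2$, with positive weights $w$, is
\[
\mathcal D_1(\mathcal F,\phi,R,w)=\frac{\sum_{g\in\mathcal F}w(g)D_1(g,\phi,R)}{\sum_{g\in\mathcal F}w(g)},\qquad
D_1(g,\phi,R)=\sum_\rho\phi\left(\frac{(\rho-\frac12)\log R}{2\pi i}\right),
\]
where $\rho$ runs through the nontrivial zeros of $L(g,s)$. Katz and Sarnak \cite{KS} predict a limit of the form $\int\phi(x)W(G)(x)\,dx$. The densities that occur here are $W(\mathrm U)=1$, $W(\mathrm O)=1+\frac12\delta_0$, and
\[
W(\mathrm{SO(even)})(x)=1+\frac{\sin2\pi x}{2\pi x},\qquad W(\mathrm{SO(odd)})(x)=1-\frac{\sin2\pi x}{2\pi x}+\delta_0(x).
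\]

Under GRH, Iwaniec, Luo, and Sarnak \cite{ILS} confirmed the prediction with $\theta<2$ for the full family of newforms of squarefree level. Devin, Fiorilli, and S\"odergren \cite{DFS} later enlarged the unconditional range for prime level. Kroesche \cite{Kr} treated the much smaller families that Petrow and Young \cite{PY} used to prove the Weyl bound. Trace formulas for families of this kind are developed in \cite{Hu} and \cite{HPY}. Our purpose is to simplify the proof of the two density theorems of \cite{Kr}.

\subsection{Statement of Results}

Write $\mathcal H_\kappa(q,\omega)$ for the set of newforms of weight $\kappa$, level $q$, and central character $\omega$, with first coefficient $1$. Let $\chi,\eta$ be characters modulo $q$ such that
\begin{equation}
\chi^2,\quad\chi\eta,\quad\chi\overline\eta\quad\text{are primitive modulo }q.\label{prim}
\end{equation}
The \emph{thin family} is
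\[
\mathcal F_\kappa(q,\chi,\eta)=\{f\otimes\chi\eta: f\in\mathcal H_\kappa(q,\overline\chi^2)\}\subset\mathcal H_\kappa(q^2,\eta^2),
\]
and $f\otimes\chi\eta$ always carries the Petersson weight $w=1/\langle f,f\rangle_q$. We keep the notation of \cite{Kr} for the lower-order terms. Let $\ell$ denote a prime and $\chi_0$ the principal character, and put $\vartheta_\omega(x)=\sum_{\ell\le x}\omega(\ell)\log\ell$ and $\Phi_R(x)=x^{-1}\hphi(2\log x/\log R)$. With characters taken modulo $q$, set
\begin{gather*}
\mathcal I(\kappa,\phi,R)=\int_{-\infty}^\infty\frac{\Gamma'}{\Gamma}\left(\frac\kappa2+\frac{2\pi ix}{\log R}\right)\phi(x)\,dx,\\
\mathcal J(q,\phi,R)=\int_1^\infty\Phi_R'(x)\,[\vartheta_{\chi_0}(x)-x]\,dx,\qquad
\mathcal J(q,\phi,R,\omega)=\int_1^\infty\Phi_R'(x)\Re\vartheta_\omega(x)\,dx.
\end{gather*}
We abbreviate $N(\phi)=\|\hphi\|_\infty+\|\hphi\,''\|_\infty$. As in \cite{Kr}, $\theta$ is bounded by an absolute constant, and implied constants depend only on $\kappa$ and $\varepsilon$.

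\begin{theorem}[Thin Family]\label{thin}
Assume \eqref{prim} and let $\mathcal F=\mathcal F_\kappa(q,\chi,\eta)$. If $\eta^2=\chi_0$, then
\[
\mathcal D_1(\mathcal F,\phi,R,w)=\int_{-\infty}^\infty\phi(x)W(\mathrm O)(x)\,dx+\frac2{\log R}\Big[\hphi(0)+\mathcal I(\kappa,\phi,R)-\mathcal J(q,\phi,R)\Big]+\mathcal E,
\]
and if $\eta^2\ne\chi_0$, then
\[
\mathcal D_1(\mathcal F,\phi,R,w)=\int_{-\infty}^\infty\phi(x)W(\mathrm U)(x)\,dx+\frac2{\log R}\Big[\mathcal I(\kappa,\phi,R)-\mathcal J(q,\phi,R,\eta^2)\Big]+\mathcal E.
\]
In both cases
\begin{equation}
\mathcal E\ll\|\hphi\|_\infty\left(q^{\kappa(\theta-1)+\frac12+\varepsilon}+q^{-1+\varepsilon}\right).\label{uncond}
\end{equation}
Under GRH we also have
\begin{equation}
\mathcal E\ll N(\phi)\,q^{\min(\theta-1,0)+\varepsilon}.\label{cond}
\end{equation}
\end{theorem}

For the second theorem, let $q=p^k$ with $p$ an odd prime, let $1\le j<k$ and $\epsilon=\pm1$, and let $\psi$ be a character modulo $q$ with $\psi^2$ primitive. Write $\widehat G_{p^j}$ for the group of characters modulo $p^j$. The \emph{coset family} $\mathcal F_{\kappa,\epsilon}(q,p^j,\psi)$ is the union of the $\mathcal F_\kappa(q,\chi,\chi_0)$ over those $\chi\in\psi\widehat G_{p^j}$ with $\chi(-1)=\epsilon$. One more lower-order term appears, namely
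\[
\mathcal L(\kappa,p,\phi,R)=\int_{-\infty}^\infty e^{-2\pi iy}\mathcal J_{\kappa,p}\left(\frac{4\pi iy}{\log R}\right)\phi(y)\,dy,
\]
where $\mathcal J_{\kappa,p}$ is defined for $\Re s>0$, and then by continuation, through
\begin{equation}
\frac1s+\mathcal J_{\kappa,p}(s)=\frac p{p-1}\,\frac{\Gamma(\frac{\kappa-s}2)}{\Gamma(\frac{\kappa+s}2)}\sum_{p\nmid b}\frac{\mu^2(b)}{\varphi(b)b^s}.\label{jkp}
\end{equation}
(In \cite{Kr} the same function is written as a sum over all $b$, divided by its Euler factor at $p$.)

\begin{theorem}[Coset Family]\label{coset}
Assume GRH and let $\mathcal F=\mathcal F_{\kappa,\epsilon}(q,p^j,\psi)$. Let $G=\mathrm{SO(even)}$ if $i^\kappa\epsilon=1$ and $G=\mathrm{SO(odd)}$ otherwise. Then
\begin{multline*}
\mathcal D_1(\mathcal F,\phi,R,w)=\int_{-\infty}^\infty\phi(x)W(G)(x)\,dx+\frac2{\log R}\Big[\hphi(0)+\mathcal I(\kappa,\phi,R)-\mathcal J(q,\phi,R)\Big]\\
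-\frac{2i^\kappa\epsilon}{\log R}\mathcal L(\kappa,p,\phi,R)+O\left(N(\phi)\big(q^{\theta-1-\frac jk+\varepsilon}+q^{-1+\varepsilon}\big)\right).
\end{multline*}
\end{theorem}

The proofs occupy Sections \ref{thinsec} and \ref{cosetsec}, apart from one lemma proved in Section \ref{weilsec}.

\begin{remark}
These statements contain the two density theorems of \cite[\S1.2]{Kr}. The main terms and \eqref{uncond} are identical to those given there. The conditional exponents in \cite{Kr} are $\frac{\theta-1}2$ and $\max(\theta,1)-1-\frac jk$, and ours are never larger.
\end{remark}

\begin{remark}
We use GRH for cuspform $L$-functions only to get \eqref{cond} for $\theta>1$, where it is the trivial bound. Everywhere else, GRH for Dirichlet $L$-functions suffices. An announced proof of the latter is reported in \cite[\S1]{CDFMS}; we have not examined it and do not rely on it.
\end{remark}

\begin{remark}
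The outer framework is that of \cite{ILS}, as it is in \cite{Kr} and \cite{DFS}: the explicit formula, the Petersson formula, and the expansion of Kloosterman sums in Dirichlet characters. The simplifications are the following.
\begin{enumerate}
\item In \cite[\S4.1]{Kr} the coset average of Kloosterman sums is evaluated in four ranges of the $p$-adic valuation of the modulus, and in one of them its Fourier transform is computed exactly. Lemma \ref{sparse}, which only counts the nonzero Fourier coefficients, replaces all of this.
\item The proof of the averaged Weil bound in \cite[\S7]{Kr} is replaced by one differencing step; see Section \ref{weilintro}. The Knightly--Li bound for twisted Kloosterman sums to prime power moduli, used throughout \cite{Kr}, is not needed either.
\item A single reduction serves both families, so the separate estimates of \cite[\S\S4.2--4.3]{Kr} disappear. GRH enters by partial summation, as in \cite{ILS}, instead of through a double Mellin integral.
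\end{enumerate}
\end{remark}

\subsection{The Weil Bound}\label{weilintro}

Put $e_c(x)=e^{2\pi ix/c}$. For a character $\omega$ modulo $c$, let
\[
S_\omega(m,n;c)=\sideset{}{^*}\sum_{x\bmod c}\overline\omega(x)e_c(mx+n\overline x),
\]
where the star restricts the sum to units. These sums can be much larger than $c^{1/2}$ \cite[Example 9.9]{KL}. Kroesche \cite[\S1.4]{Kr} showed that square-root cancellation survives on average. We need, and prove, only the following one-variable form of that result. Here $\tau(c)$ is the number of divisors of $c$.

\begin{lemma}\label{weilavg}
For every character $\omega$ modulo $c$ and every $X>0$,
\[
\sum_{1\le m\le X}|S_\omega(m,1;c)|\le\tau(c)\left(Xc^{1/2}+c\right).
\]
\end{lemma}

The argument in \cite{Kr} separates even from odd prime powers and degenerate from nondegenerate stationary points, counts roots of quadratic congruences, and then averages greatest common divisors. Ours uses one classical fact. The Fourier transform of a quadratic phase on $\mathbb Z/M\mathbb Z$ is supported on a single progression of some difference $r$, where it has absolute value $\sqrt{Mr}$. Large values are therefore widely spaced, and $r$ never has to be found.

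\section{Preliminaries and Notation}
\setcounter{subsection}{1}\setcounter{equation}{0}

We use the following standard facts, and no result from \cite{Kr}.

\begin{itemize}
\item \textbf{Twists.} Let $\omega$ be primitive modulo $q$ and $f\in\mathcal H_\kappa(q,\omega)$. At each $\ell\mid q$, the local component of $f$ is a principal series with one unramified inducing character. Hence, for $\xi$ modulo $q$, the newform attached to $f\otimes\xi$ has level $\cond(\xi)\cond(\xi\omega)$; see \cite[Lemma 1.4]{BLS}. Under \eqref{prim}, $g=f\otimes\chi\eta$ is thus a newform of level $q^2$, with trivial Euler factors at $\ell\mid q$. The same formula shows that twisting by a nonprincipal $\xi\in\widehat G_{p^j}$ raises the level, so the union defining the coset family is disjoint.

\item \textbf{Hecke relations.} For $f\in\mathcal H_\kappa(q,\overline\chi^2)$ with normalized eigenvalues $\lambda_f(m)$, the numbers $a_f(m)=\chi(m)\lambda_f(m)$ are real. The Euler factor of $g=f\otimes\chi\eta$ at $\ell$ is $(1-a_f(\ell)\eta(\ell)\ell^{-s}+\eta^2(\ell)\ell^{-2s})^{-1}$. So the coefficients $\Lambda_g(m)$ of $-L'/L(g,s)$ are supported on prime powers, and with $a_f(\ell^{-1})=0$ we have
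\begin{equation}
\Lambda_g(\ell^\nu)=\eta(\ell^\nu)\left[a_f(\ell^\nu)-a_f(\ell^{\nu-2})\right]\log\ell.\label{hecke}
\end{equation}

\item \textbf{The explicit formula} \cite[Theorem 5.12]{IK}. Put $V(x)=\hphi(\log x/\log R)$. For a newform $g$ of weight $\kappa$ and level $q^2$,
\begin{equation}
D_1(g,\phi,R)=\hphi(0)+\frac2{\log R}\mathcal I(\kappa,\phi,R)-\frac2{\log R}\sum_{m\ge1}\frac{\Re\Lambda_g(m)}{\sqrt m}V(m).\label{explicit}
\end{equation}

\item \textbf{The Petersson formula} \cite[Proposition 14.5]{IK}. If $\omega$ is even and primitive modulo $q$, there are no oldforms. For some $A>0$ depending only on $\kappa$ and $q$, we then have
\begin{equation}
A\sum_{f\in\mathcal H_\kappa(q,\omega)}\frac{\lambda_f(m)}{\langle f,f\rangle_q}=\delta_{m=1}+2\pi i^\kappa\sum_{q\mid c}\frac{S_\omega(m,1;c)}cJ_{\kappa-1}\left(\frac{4\pi\sqrt m}c\right).\label{petersson}
\end{equation}

\item \textbf{Kloosterman sums.} If $(c_1,c_2)=1$ and $\omega=\omega_1\omega_2$ with $\omega_i$ modulo $c_i$, the Chinese remainder theorem gives
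\begin{equation}
|S_\omega(m,1;c_1c_2)|=|S_{\omega_1}(m,\overline{c_2}^{\,2};c_1)|\,|S_{\omega_2}(m,\overline{c_1}^{\,2};c_2)|.\label{crt}
\end{equation}
If $(n,c)=1$, and either $\omega$ is principal or $c$ is squarefree, then Weil's bound holds:
\begin{equation}
|S_\omega(m,n;c)|\le\tau(c)c^{1/2}.\label{weil}
\end{equation}
See \cite[Corollary 11.12]{IK} for the first case. The second reduces to prime $c$, for which see \cite[Proposition 9.4]{KL}.

\item \textbf{Gauss sums} \cite[\S3.4]{IK}. Let $\tau_c(\xi)=\sum^*_{x\bmod c}\xi(x)e_c(x)$. Always $|\tau_c(\xi)|\le c^{1/2}$. If $\chi$ is primitive modulo $q$, then
\begin{equation}
\tau_{bq}(\chi)=\mu(b)\chi(b)\tau_q(\chi),\qquad\tau_q(\chi)\tau_q(\overline\chi)=\chi(-1)q.\label{gauss}
\end{equation}

\item \textbf{Bessel functions.} For $y>0$ we have $|J_{\kappa-1}(y)|\le\min(1,y,y^{\kappa-1})$ and $|J_{\kappa-1}'(y)|\le1$. By \cite[6.561.14]{GR}, with absolute convergence for $\frac14<\Re s<\frac\kappa2$,
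\begin{equation}
\int_0^\infty J_{\kappa-1}\left(\frac{4\pi\sqrt x}c\right)x^{-\frac12-s}\,dx=\left(\frac c{2\pi}\right)^{1-2s}\frac{\Gamma(\frac\kappa2-s)}{\Gamma(\frac\kappa2+s)}.\label{bessel}
\end{equation}

\item \textbf{Sums over primes} \cite[Theorem 5.15]{IK}. Let $x>0$, let $\xi$ be any character modulo $c$, and let $g$ be as in \eqref{explicit}. GRH for $L(s,\xi)$ and for $L(g,s)$ gives, respectively,
\begin{align}
\sum_{m\le x}\Lambda(m)\xi(m)&=\delta_{\xi=\chi_0}\,x+O\big(x^{1/2}\log^2(c(x+2))\big),\label{grh}\\
\sum_{m\le x}\Lambda_g(m)&\ll x^{1/2}\log^2(q(x+2)).\label{grhg}
\end{align}
\end{itemize}

By linearity we may take $\phi$, and hence $\hphi$, to be real. Note that $\|\hphi\,'\|_\infty\ll N(\phi)$ and $\log R\gg1$. We put
\[
X=R^\theta\le q^{2\theta},\qquad C=qX^4,\qquad F_c(x)=x^{-1/2}J_{\kappa-1}\left(\frac{4\pi\sqrt x}c\right)V(x).
\]
The function $F_c$ is supported in $[X^{-1},X]$, and the Bessel bounds give
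\begin{equation}
F_c(x)\ll\frac{\|\hphi\|_\infty}c,\qquad F_c'(x)\ll\frac{N(\phi)}{cx},\qquad\int_0^\infty|F_c(x)|\,dx\ll\|\hphi\|_\infty X^{1/2}.\label{fbounds}
\end{equation}

\section{The Thin Family}\label{thinsec}

So that Section \ref{cosetsec} can reuse the work, we allow any nonempty set $\mathcal X$ of characters $\chi$ satisfying \eqref{prim} for a given $\eta$. Let $\mathcal F$ be the disjoint union of the corresponding thin families, and let $\Avg$ denote the mean over $\chi\in\mathcal X$. Theorem \ref{thin} is the case $|\mathcal X|=1$.

\subsection{The Explicit Formula}

The term $a_f(1)=1$ in \eqref{hecke} with $\nu=2$ contributes the same amount to \eqref{explicit} for every form. Separating it, we define $\mathcal E$ by
\begin{equation}
\mathcal D_1(\mathcal F,\phi,R,w)=\hphi(0)+\frac2{\log R}\big[\mathcal I(\kappa,\phi,R)+\mathcal S\big]+\mathcal E,\qquad\mathcal S=\sum_\ell\Re[\eta^2(\ell)]\,\Phi_R(\ell)\log\ell.\label{split}
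\end{equation}
Partial summation gives $\mathcal S=-\mathcal J(q,\phi,R,\eta^2)$. When $\eta^2=\chi_0$, this equals
\begin{equation}
-\mathcal J(q,\phi,R)-\int_1^\infty x\Phi_R'(x)\,dx=-\mathcal J(q,\phi,R)+\hphi(0)+\frac{\phi(0)\log R}4.\label{squad}
\end{equation}
Thus $\mathcal E$ is exactly the error term of Theorem \ref{thin}. It is governed by the sum
\[
P=\sum_{\substack{c\le C\\q\mid c}}\frac1c\sum_{(m,c)=1}\Lambda(m)\eta(m)K(m;c)F_c(m),\qquad K(m;c)=\Avg\,\chi(m)S_{\overline\chi^2}(m,1;c).
\]

\begin{lemma}\label{reduction}
We have
\[
\mathcal E=-\frac{4\pi i^\kappa}{\log R}\big(1+O(q^{-1+\varepsilon})\big)\Re P+O\big(\|\hphi\|_\infty q^{-1+\varepsilon}\big).
\]
\end{lemma}

\begin{proof}
Write a multiple $c$ of $q$ as $c_0b$, where $b$ is the largest divisor of $c$ prime to $q$. Apply \eqref{crt}, with the trivial bound modulo $c_0$ and \eqref{weil} modulo $b$. This gives $|K(m;c)|\le B(c):=c_0\tau(b)b^{1/2}$. For $0\le\sigma\le\frac14$ we have
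\begin{equation}
\sum_{q\mid c}B(c)c^{\sigma-2}\le q^{\sigma-1}\prod_{\ell\mid q}(1-\ell^{-3/4})^{-1}\sum_{b\ge1}\tau(b)b^{-5/4}\ll q^{\sigma-1+\varepsilon}.\label{crude}
\end{equation}
Put $\Delta(m)=A\,\Avg\sum_fa_f(m)/\langle f,f\rangle_q$, a real number. By \eqref{petersson} and \eqref{crude},
\[
\Delta(m)=\delta_{m=1}+O(m^{1/2}q^{-1+\varepsilon}).
\]
In particular $\Delta(1)^{-1}=1+O(q^{-1+\varepsilon})$. (For bounded $q$ there are only finitely many nonempty families, and each has $\Delta(1)>0$.) Averaging \eqref{explicit} and using \eqref{hecke}, we find
\[
\mathcal E=-\frac2{\Delta(1)\log R}\Re\Bigg[\sum_m\frac{\Lambda(m)\eta(m)\Delta(m)}{\sqrt m}V(m)-\sum_\ell\sum_{\nu\ge3}\frac{\eta(\ell^\nu)\Delta(\ell^{\nu-2})\log\ell}{\ell^{\nu/2}}V(\ell^\nu)\Bigg].
\]
The double sum is $\ll\|\hphi\|_\infty q^{-1+\varepsilon}\sum_{\ell^\nu\le X}(\log\ell)/\ell$, which is acceptable.

By \eqref{petersson}, the first sum is $2\pi i^\kappa$ times the sum defining $P$, without the conditions $c\le C$ and $(m,c)=1$. Its general term is $\ll\|\hphi\|_\infty\Lambda(m)B(c)c^{-2}$, and $m\le X$. By \eqref{crude} with $\sigma=\frac14$, the terms with $c>C$ contribute
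\[
\ll\|\hphi\|_\infty XC^{-1/4}q^{-3/4+\varepsilon}=\|\hphi\|_\infty q^{-1+\varepsilon}.
\]
Finally, the sum of $\Lambda(m)$ over $m\le X$ with $(m,c)>1$ is at most $\sum_{\ell\mid c}\log X\ll c^\varepsilon$. So these terms are acceptable by \eqref{crude} with $\sigma=\varepsilon$.
\end{proof}

We estimate $P$ in two ways.

\begin{lemma}\label{puncond}
We have $P\ll\|\hphi\|_\infty\big(q^{\kappa(\theta-1)+\frac12+\varepsilon}+q^{-1+\varepsilon}\big)$.
\end{lemma}

For a character $\xi$ modulo $c$, put $\widehat K(\xi;c)=\sum^*_{m\bmod c}\xi(m)K(m;c)$. Let $\beta(c)$ be the proportion of characters $\xi$ modulo $c$ for which $\widehat K(\xi;c)\neq0$.

\begin{lemma}\label{pcond}
Assume GRH for Dirichlet $L$-functions. Then $P\ll N(\phi)q^{\theta-1+\varepsilon}$. More precisely,
\begin{equation}
P=\sum_{\substack{c\le C\\q\mid c}}\frac{\widehat K(\eta;c)}{c\varphi(c)}\int_0^\infty F_c(x)\,dx+O\Bigg(N(\phi)q^{\theta+\varepsilon}\sum_{\substack{c\le C\\q\mid c}}\frac{\beta(c)}c\Bigg).\label{pformula}
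\end{equation}
\end{lemma}

Lemmas \ref{reduction} and \ref{puncond} give \eqref{uncond}. Lemmas \ref{reduction} and \ref{pcond} give \eqref{cond} for $\theta\le1$. For $\theta>1$, partial summation with \eqref{grhg} bounds the sum over $m$ in \eqref{explicit} by $O(N(\phi)\log^3q)$ for each form, and trivially $\mathcal S\ll N(\phi)\log q$. Hence $\mathcal E\ll N(\phi)q^\varepsilon$, as required. So Theorem \ref{thin} is proved once the last two lemmas are.

\subsection{Proof of Lemma \ref{puncond}}

The bound $|J_{\kappa-1}(y)|\le y^{\kappa-1}$ gives $F_c(m)\ll\|\hphi\|_\infty X^{\frac\kappa2-1}c^{1-\kappa}$. By Lemma \ref{weilavg},
\[
P\ll\|\hphi\|_\infty q^\varepsilon X^{\frac\kappa2-1}\sum_{\substack{c\le C\\q\mid c}}\frac{Xc^{1/2}+c}{c^\kappa}
\ll\|\hphi\|_\infty q^{2\varepsilon}\left[q^{\frac12}\left(\frac X{q^2}\right)^{\frac\kappa2}+\frac1q\left(\frac X{q^2}\right)^{\frac\kappa2-1}\right].
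\]
The first term in brackets is at most $q^{\kappa(\theta-1)+\frac12}$. The second is at most $q^{-1}$ if $X\le q^2$, and is smaller than the first otherwise.\qed

\subsection{Proof of Lemma \ref{pcond}}

For $(m,c)=1$, the substitution $x=mu$, $y=\overline u$ gives
\[
\chi(m)S_{\overline\chi^2}(m,1;c)=\sideset{}{^*}\sum_{u\bmod c}\chi(mu^2)e_c(mu+\overline u)=\sum_{xy\equiv m\bmod c}\chi(x\overline y)e_c(x+y).
\]
Therefore
\begin{equation}
\widehat K(\xi;c)=\Avg\sideset{}{^*}\sum_{x,y\bmod c}\xi(xy)\chi(x\overline y)e_c(x+y)=\Avg\,\tau_c(\xi\chi)\tau_c(\xi\overline\chi),\label{khat}
\end{equation}
and in particular $|\widehat K(\xi;c)|\le c$. By Fourier inversion,
\[
P=\sum_{\substack{c\le C\\q\mid c}}\ \sum_{\xi\bmod c}\frac{\widehat K(\xi;c)}{c\varphi(c)}\sum_m\Lambda(m)\eta\overline\xi(m)F_c(m).
\]
By partial summation, \eqref{grh}, and \eqref{fbounds}, the sum over $m$ differs from $\delta_{\xi=\eta}\int_0^\infty F_c(x)\,dx$ by
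\[
\ll q^\varepsilon\int_0^Xx^{1/2}|F_c'(x)|\,dx\ll\frac{N(\phi)q^{\theta+\varepsilon}}c.
\]
Only $\beta(c)\varphi(c)$ characters $\xi$ contribute, so \eqref{pformula} follows. Its main term is $\ll\|\hphi\|_\infty q^\theta\sum_{c\le C,\,q\mid c}1/\varphi(c)$ by \eqref{fbounds}, and $\beta(c)\le1$. Hence $P\ll N(\phi)q^{\theta-1+\varepsilon}$.\qed

\section{The Coset Family}\label{cosetsec}

For Theorem \ref{coset} we take $q=p^k$, $\eta=\chi_0$, and $\mathcal X=\{\chi\in\psi\widehat G_{p^j}:\chi(-1)=\epsilon\}$. This set is nonempty because $j\ge1$, and its members satisfy \eqref{prim} because $j<k$. We may replace $\psi$ by one of them. Then $\mathcal X$ is $\psi$ times the group of even characters modulo $p^j$.

\subsection{The Coset Sum}

The whole gain from averaging over $\mathcal X$ comes from the next lemma.

\begin{lemma}\label{sparse}
If $q\mid c$ and $p^{j+k}\nmid c$, then $\beta(c)\le p^{-j}$.
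\end{lemma}

\begin{proof}
By orthogonality, $\Avg\,\chi(u)$ equals $\psi(u)$ if $u\equiv\pm1\pmod{p^j}$ and vanishes otherwise. So \eqref{khat} becomes $\widehat K(\xi;c)=\Sigma^++\Sigma^-$, where
\[
\Sigma^\pm=\sideset{}{^*}\sum_{\substack{x,y\bmod c\\x\equiv\pm y\bmod p^j}}\xi(xy)\psi(x\overline y)e_c(x+y).
\]

Let $b$ be the part of $c$ prime to $p$, so that $c\mid bp^{j+k-1}$. Take $t=1+bp^{k-1}$, a unit modulo $c$ with $t\equiv1\pmod{p^j}$. In $\Sigma^+$, the substitution $(x,y)\mapsto(tx,\overline ty)$ preserves the range of summation and the product $xy$. It changes $x+y$ by $(t-1)(x-\overline ty)\equiv0\pmod c$. Hence $\Sigma^+=\psi^2(t)\Sigma^+$. Modulo $q$, the element $t$ generates the group of units congruent to $1$ modulo $p^{k-1}$. Since $\psi^2$ is primitive, $\psi^2(t)\ne1$, and so $\Sigma^+=0$.

Next let $U$ be the group of units $t$ modulo $c$ with $t\equiv1\pmod{c/p^j}$. It has order $p^j$, because $p\mid c/p^j$. In $\Sigma^-$ we have $p^j\mid x+y$, so for $t\in U$ the substitution $(x,y)\mapsto(tx,ty)$ preserves $x+y$ modulo $c$. It also preserves $x\overline y$ and the range of summation. Hence $\Sigma^-=\xi^2(t)\Sigma^-$. As $|U|$ is odd, $\Sigma^-=0$ unless $\xi$ is trivial on $U$. The proportion of such $\xi$ is $p^{-j}$.
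\end{proof}

\begin{remark}
The first substitution is adapted from Kroesche's proof that the same-sign sum vanishes \cite[\S4.1]{Kr}; a related cancellation appears in \cite{Hu}. The sparsity can also be read off from the exact formulas in \cite{Kr}. The point here is that \eqref{pformula} makes those formulas unnecessary.
\end{remark}

\subsection{The Error Term}

Lemma \ref{sparse} gives
\[
\sum_{\substack{c\le C\\q\mid c}}\frac{\beta(c)}c\le\frac1{p^j}\sum_{\substack{c\le C\\q\mid c}}\frac1c+\sum_{\substack{c\le C\\p^{j+k}\mid c}}\frac1c\ll q^{-1-\frac jk}\log q.
\]
For the main term of \eqref{pformula}, equations \eqref{khat} and \eqref{gauss} give $\widehat K(\chi_0;bq)=\epsilon q\mu^2(b)\delta_{p\nmid b}$. By \eqref{fbounds}, we may extend the sum from $b\le X^4$ to all $b$ at a cost of $O(\|\hphi\|_\infty q^{-1})$. Since $P\ll N(\phi)q^{\theta-1+\varepsilon}$, dropping the factor $1+O(q^{-1+\varepsilon})$ in Lemma \ref{reduction} costs $O(N(\phi)q^{\theta-2+\varepsilon})$. Altogether,
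\begin{equation}
\mathcal E=-i^\kappa\epsilon\,\mathcal M+O\left(N(\phi)\big(q^{\theta-1-\frac jk+\varepsilon}+q^{-1+\varepsilon}\big)\right),\label{ecoset}
\end{equation}
where
\[
\mathcal M=\frac{4\pi}{\log R}\sum_{p\nmid b}\frac{\mu^2(b)}{b\varphi(bq)}\int_0^\infty F_{bq}(x)\,dx.
\]

\subsection{The Special Main Term}

It remains to evaluate $\mathcal M$. The calculation is a condensed form of those in \cite[\S7]{ILS} and \cite[\S4.4]{Kr}.

\begin{lemma}\label{special}
We have $\displaystyle\mathcal M=\int_1^\infty\hphi(y)\,dy+\frac2{\log R}\mathcal L(\kappa,p,\phi,R)$.
\end{lemma}

\begin{proof}
Comparing Euler products, we have
\[
\frac p{p-1}\sum_{p\nmid b}\frac{\mu^2(b)}{\varphi(b)b^s}=\zeta(1+s)\,\frac{1-p^{-1-s}}{1-p^{-1}}\prod_{\ell\ne p}\left(1+\frac{\ell^{-s}-\ell^{-2s}}{\ell(\ell-1)}\right).
\]
The product converges absolutely for $\Re s>-\frac12$, and the right side has residue $1$ at $s=0$. So $\mathcal J_{\kappa,p}$ is holomorphic and of polynomial growth on $0\le\Re s\le1$.

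The function $H(s)=\int\hphi(y)R^{sy}\,dy$ is entire and decays rapidly in vertical strips. Fourier inversion gives $H(2\pi iy/\log R)=\phi(y)$ and
\begin{equation}
\hphi(y)=\frac{\log R}{2\pi i}\int_{(1/2)}H(s)R^{-sy}\,ds.\label{inversion}
\end{equation}
Insert this in $F_{bq}$ with $R^y=x$, and apply \eqref{bessel} and \eqref{jkp}. Everything converges absolutely, and we obtain
\[
\mathcal M=\frac1{2\pi i}\int_{(1/2)}H(s)R^{-s}\left[\frac1s+2\mathcal J_{\kappa,p}(2s)\right]ds.
\]
Integrating \eqref{inversion} over $y\ge1$ shows that the term $1/s$ contributes $\int_1^\infty\hphi(y)\,dy$. In the other term, move the contour to the line $s=2\pi iy/\log R$. The result is $2\mathcal L(\kappa,p,\phi,R)/\log R$.
\end{proof}

For the group $G$ of Theorem \ref{coset}, Plancherel's theorem gives
\[
\int_{-\infty}^\infty\phi(x)W(G)(x)\,dx=\hphi(0)+\frac{\phi(0)}2-i^\kappa\epsilon\int_1^\infty\hphi(y)\,dy.
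\]
Combining this with \eqref{split}, \eqref{squad}, \eqref{ecoset}, and Lemma \ref{special} proves Theorem \ref{coset}.\qed

\section{Proof of Lemma \ref{weilavg} (The Weil Bound on Average)}\label{weilsec}
\stepcounter{subsection}

Write the modulus as a product of coprime factors, one squarefree and one powerful (that is, divisible by the square of each of its prime factors). By \eqref{crt} and \eqref{weil}, it is enough to show that for powerful $c$ and every integer $n$,
\begin{equation}
\sum_{1\le m\le X}|S_\omega(m,n;c)|\le Xc^{1/2}+c.\label{powerful}
\end{equation}

Let $d$ be the largest integer with $d^2\mid c$, and put $M=c/d$. Since $c$ is powerful, $c\mid d^3$. We split the Kloosterman sum into classes modulo $d$, as in the classical method of \cite[\S12.3]{IK}. There are at most $d$ classes. The class of an integer $y$ prime to $d$ contributes a sum of absolute value $|T(m)|$, where
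\[
T(m)=\sum_{z\bmod M}u(z)e_M(mz),\qquad u(z)=\frac{\overline\omega(y+dz)\,e_c\big(n\,\overline{(y+dz)}\big)}{\overline\omega(y)\,e_c(n\overline y)}.
\]
Because $c\mid d^3$, the following congruences hold modulo $c$:
\begin{align*}
\overline{y+dz}&\equiv\overline y-dz\,\overline y^2+d^2z^2\,\overline y^3,\\
y(y+dz+dh)&\equiv(y+dz)(y+dh)(1-d^2\overline y^2)^{zh}.
\end{align*}
They show that $u$ is a quadratic phase:
\begin{equation}
u(z+h)=u(z)u(h)\alpha^{zh},\qquad\alpha=\overline\omega(1-d^2\overline y^2)\,e_c(2nd^2\overline y^3).\label{quadratic}
\end{equation}
The binomial theorem gives $\alpha^{c/d^2}=1$. So $Y=\{h\in\mathbb Z/M\mathbb Z:\alpha^h=1\}$ is a subgroup containing $M/d$, and its order $r$ satisfies $d\le r\le M$.

Now square $T(m)$ as one squares a Gauss sum. By \eqref{quadratic},
\[
|T(m)|^2=\sum_{h\bmod M}u(h)e_M(mh)\sum_{z\bmod M}\alpha^{zh}=M\sum_{h\in Y}u(h)e_M(mh).
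\]
Again by \eqref{quadratic}, $u$ restricts to a character of the cyclic group $Y$. The last sum is therefore $r$ for $m$ in one residue class modulo $r$, and $0$ for all other $m$. It follows that
\[
\sum_{1\le m\le X}|T(m)|\le\left(\frac Xr+1\right)\sqrt{Mr}\le X\sqrt{\frac Md}+M=\frac{Xc^{1/2}+c}d.
\]
Adding over the classes $y$ proves \eqref{powerful}.\qed

\end{document}
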